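# Planar Disjoint Paths Beyond the Square Root

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Disjoint Paths problem we must join given pairs of terminals by vertex-disjoint paths, and the number of pairs is part of the input. On $n$-vertex planar graphs, dynamic programming solves the problem in time $2^{O(\sqrt n\log n)}$, while the Exponential Time Hypothesis (ETH) is known to exclude time $2^{o(\sqrt n)}$. For problems such as Hamiltonian Cycle, the same gap was closed by a $2^{O(\sqrt n)}$ time algorithm.

We show that Disjoint Paths has no such algorithm under ETH. The optimal running time is $2^{\Theta(\sqrt{n\log n})}$, on planar graphs and on every proper minor-closed class that contains them. The lower bound holds for planar graphs of maximum degree three and for rectangular grids. The matching algorithm for minor-free graphs is deterministic, uses polynomial space and handles directions and edge lengths. For edge-disjoint paths in planar graphs of maximum degree four, we show that the optimal running time is larger, namely $2^{\Theta(\sqrt n\log n)}$.

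The lower bounds store $N$ bits in the left-to-right order of only $O(N/\log N)$ paths. The main step is a planar gadget that tests this order without changing it. It lets us make a formula of size $N$ planar with $o(N^2)$ vertices.

## 1 Introduction

### 1.1 The disjoint paths problem

An instance of the Disjoint Paths Problem (DPP) is an $n$-vertex graph $G$ with $k$ pairs $(s_i,t_i)$ of terminals, all $2k$ of them distinct. The question is whether there are pairwise vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ joins $s_i$ to $t_i$. On planar graphs this is the basic model of wire routing on a single layer.

We put no bound on $k$ and measure running time in terms of $n$. We also treat two variants:

1. **Shortest DPP:** edges have nonnegative lengths, and we want a solution of minimum total length.
2. **EDPP:** the paths need only be edge-disjoint.

### 1.2 Routing in the plane: Historical overview

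Lynch [13] proved that DPP is NP-complete on planar graphs. It remains so on grids [8] and on planar graphs of maximum degree three [16].

For fixed $k$ the problem is polynomial in undirected graphs [18] and in planar digraphs [20]. Much later work concerns the dependence on $k$. Undirected planar instances can be solved in time $2^{O(k^2)}n^{O(1)}$ [12, 4], and general undirected instances in time $2^{2^{\mathrm{poly}(k)}}n^2$ [3]. These bounds do not help when $k$ is close to $n$.

### 1.3 The square root phenomenon: Related work

Planar separators give $2^{O(\sqrt n)}$ time algorithms for many NP-hard problems [10]. These are usually optimal under ETH, because a formula of size $N$ can be drawn with $O(N^2)$ crossings and each crossing can be replaced by a gadget [9]. For connectivity problems, direct dynamic programming has an extra logarithmic factor in the exponent. For Hamiltonian Cycle and related problems, planarity removes this factor [6].

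For DPP, Scheffler's algorithm [19] takes time $2^{O(w\log w)}n^{O(1)}$ on graphs of treewidth $w$. This gives $2^{O(\sqrt n\log n)}$ on planar and minor-free graphs. Lokshtanov, Marx and Saurabh [11] showed that the dependence on $w$ is optimal in general graphs. Baste and Sau [1] asked whether planarity removes the logarithm, which would give time $2^{O(\sqrt n)}$. They proved that ETH excludes time $2^{o(\sqrt n)}$, and to our knowledge this is the best published lower bound in terms of $n$.

Two earlier ideas are related to our reduction. Letting $w$ paths carry $w\log w$ bits across a separator underlies [11], as well as a planar lower bound in [1] for a variant with colour restrictions. Encoding information in the way paths pass around terminals is used by Włodarczyk and Zehavi [22] for kernel lower bounds.

The square root phenomenon is also known to fail for Subgraph Isomorphism, which takes time $2^{\Theta(n/\log n)}$ on planar graphs [2]. That problem, unlike DPP, is already hard at bounded treewidth.

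### 1.4 Our results and techniques

We determine the optimal exponent up to a constant factor. It lies strictly between the two bounds above.

**Theorem 1.**

1. *Unless ETH fails, DPP has no $2^{o(\sqrt{n\log n})}$ time algorithm on planar graphs of maximum degree three.*
2. *The same lower bound holds on rectangular grids with $n$ vertices.*
3. *For every fixed graph $H$, DPP and Shortest DPP on $H$-minor-free graphs and digraphs can be solved deterministically in time $2^{O(\sqrt{n\log n})}$ and polynomial space.*

In Point 3 we suppress a factor polynomial in the bit size of the lengths. The theorem settles the complexity on all proper minor-closed classes.

**Corollary 2.** *Let $\mathcal C$ be a proper minor-closed class. If $\mathcal C$ omits a planar graph, then DPP on $\mathcal C$ is solvable in polynomial time. Otherwise its optimal running time under ETH is $2^{\Theta(\sqrt{n\log n})}$.*

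Edge-disjoint paths behave differently as soon as vertices of degree four are allowed.

**Theorem 3.** *On planar graphs of maximum degree four, EDPP can be solved in time $2^{O(\sqrt n\log n)}$. Unless ETH fails, it cannot be solved in time $2^{o(\sqrt n\log n)}$.*

The upper bound in Theorem 3 is a routine use of separators; our contribution there is the lower bound. Table 1 collects the results.

| Problem | Graphs | Vertices in our reduction | Optimal exponent |
|---|---|---|---|
| DPP | planar, degree at most 3 | $O(N^2/\log N)$ | $\sqrt{n\log n}$ |
| DPP | rectangular grids | $O(N^2/\log N)$ | $\sqrt{n\log n}$ |
| DPP | $H$-minor-free, $H$ nonplanar | $O(N^2/\log N)$ | $\sqrt{n\log n}$ |
| EDPP | planar, degree at most 4 | $O(N^2/\log^2 N)$ | $\sqrt n\log n$ |

*Table 1: Exponents under ETH, up to constant factors. The reductions start from a formula of size $N$.*

Four ingredients go into Theorem 1:

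- **A.** A translation into planar DPP of programs that insert and delete tokens in a list (Lemma 4).
- **B.** A way to test the positions of tokens while preserving the list (Lemma 7).
- **C.** A memory holding $d\log d$ bits in $O(d)$ tokens (Section 5).
- **D.** A partition of any solution into connected tiles, each described by $O(\log n)$ bits (Lemmas 13 and 14).

#### Proof Sketch

1. **Planar case.** We build a graph with many horizontal cuts, each completely filled by paths that must cross it. The order of these paths is a list, and it changes only at terminals. We store a truth assignment in a list of length $O(N/\log N)$. To check a clause, we read its variables and carry their values across the list at constant cost per token. Thus $N$ clauses need $O(N^2/\log N)$ vertices.
2. **Grid case.** We carry many values at the same time. The construction then fits in a rectangle of width $O(N/\log N)$ and height $O(N)$.
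3. **Algorithm.** Contracting the tiles of a solution gives a minor of treewidth $O(\sqrt{n/\log n})$. We guess a separator of this unknown minor, paying $O(\log n)$ bits per tile, and recurse.

#### Main Technical Contribution

An undirected graph cannot tell which path uses a given vertex. The identity of a path matters only at its two ends, so information held in the order of paths appears to be readable only once. The Test Lemma (Lemma 7) overcomes this. It ends a path, extracts one bit about its position, and forces a new path to start in exactly the same place.

### 1.5 Organization

Section 2 states the known results we use. Sections 3 and 4 develop list programs and the Test Lemma. Sections 5 and 6 give the reductions for planar graphs and grids, and Section 7 gives the algorithm. We assemble the proof of Theorem 1 in Section 8, prove Theorem 3 in Section 9, and list some questions in Section 10.

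## 2 Preliminaries

Logarithms are to base two, and $[a,b]$ denotes an interval of integers. A digraph is $H$-minor-free if its underlying simple graph is. A *sparse formula of size $N$* is a CNF formula with at most $N$ variables and at most $N$ clauses, in which each clause has at most three literals and each variable occurs at most three times.

**Fact 1** (Sparsification [7] with the reduction of [21]). *Unless ETH fails, satisfiability of sparse formulas of size $N$ cannot be decided in time $2^{o(N)}$.*

**Fact 2** ([14, 5]). *For every graph $H$ there is a constant $c_H$ such that an $H$-minor-free simple graph on $n$ vertices has at most $c_Hn$ edges, and has a $t\times t$ grid minor whenever its treewidth is at least $c_Ht$.*

We need the following standard consequence.

**Fact 3.** *Let $Q$ be $H$-minor-free, and let $Z$ be a vertex cover of $Q$ with $|Z|\le m$, where $m\ge1$. There is a set $S$ of at most $c'_H\sqrt m$ vertices such that every component of $Q-S$ contains at most $m/2$ vertices of $Z$.*

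Indeed, the $t\times t$ grid has vertex cover number $\lfloor t^2/2\rfloor$, and taking minors does not increase this number. So $Q$ has treewidth $O(\sqrt m)$ by Fact 2. In any tree decomposition, some bag splits $Z$ as required.

**Fact 4** (Odd-even transposition sort [23, Section 5.3.4]). *Any $K$ items can be sorted in $K$ steps, each of which exchanges some disjoint pairs of adjacent items that are out of order.*

## 3 Disjoint paths and list programs

A *list* is a sequence of distinct *tokens*, with positions numbered from 1. We use two instructions.

- $\mathrm{Ins}(c,[a,b])$ inserts a new token $c$ so that its position lies in $[a,b]$. The position is chosen nondeterministically.
- $\mathrm{Del}(c,[a,b])$ deletes $c$ if its position lies in $[a,b]$, and aborts otherwise.

We write $a$ for $[a,a]$. The *cost* of either instruction is $(b-a+1)^2$.

A *program* is a fixed sequence of instructions that starts from the empty list, and in which every token is inserted once and later deleted once. Its cost is the sum of the costs of its instructions. It is *feasible* if some run does not abort.

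The length $\ell_j$ of the list after $j$ instructions does not depend on the run. We require all intervals to consist of valid positions.

**The gadget.** For $p\ge0$, the insertion gadget has horizontal rows of lengths

$$p,\ p+1,\ \dots,\ 2p,\ 2p+1,\ 2p,\ \dots,\ p+1,$$

listed from top to bottom. For two consecutive rows, vertex $i$ of the shorter row is adjacent to vertices $i$ and $i+1$ of the longer row. The middle vertex of the longest row is a terminal, and we remove its edges to the row above. For $p=0$ the gadget is a single terminal.

We then split each vertex of degree four into two adjacent vertices. One takes the upper edges and the other takes the lower edges. The gadget is planar and has $O((p+1)^2)$ vertices. The deletion gadget is the insertion gadget turned upside down.

**The graph of a program.** For each $j$, take a horizontal *layer* $X_j$ of $\ell_j$ vertices. Suppose instruction $j$ is $\mathrm{Ins}(c,[a,b])$. We fill the strip between $X_{j-1}$ and $X_j$ as follows.

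- Place an insertion gadget with $p=b-a$, and call its terminal $s_c$.
- Match its top row, in order, to positions $a,\dots,b-1$ of $X_{j-1}$. Match its bottom row, in order, to positions $a,\dots,b$ of $X_j$.
- Join each remaining position $i$ of $X_{j-1}$ by an edge to position $i$ of $X_j$ if $i<a$, and to position $i+1$ if $i\ge b$.

For $\mathrm{Del}(c,[a,b])$ we use the same strip upside down and call its terminal $t_c$. The terminal pairs are the pairs $(s_c,t_c)$.

**Lemma 4 (Translation).** *A program of cost $\gamma$ can be converted in polynomial time into a planar DPP instance with $O(\gamma)$ vertices that is solvable if and only if the program is feasible. All degrees are at most three, and terminals have degree at most two.*

*Proof.* Take a run that does not abort. We route each token through its position in every layer where it is present. It suffices to do this inside an insertion gadget, before vertices are split.

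Suppose the new token follows exactly $x$ of the $p$ tokens that enter the gadget. In a row of length $q$, the $i$-th entering token uses vertex $i$ if $i\le x$, and vertex $i+q-p$ if $i>x$. From the longest row downwards, the new token uses vertex $\max(x+1,q-p)$. This index starts at $p+1$, ends at $x+1$, and drops by at most one per row. It always lies strictly between $x$ and $x+1+q-p$. Hence the routes are disjoint paths. They all go downwards, so they remain disjoint paths after splitting.

Conversely, take a solution. Exactly $\ell_j$ tokens have been inserted and not deleted after $j$ instructions. For each of them, $X_j$ separates $s_c$ from $t_c$. Since $|X_j|=\ell_j$, each of these paths meets $X_j$ exactly once, and no other path meets it. Reading $X_j$ from left to right therefore gives a list $L_j$.

Suppose instruction $j$ is $\mathrm{Ins}(c,[a,b])$. The path of a token in $L_{j-1}$ meets each of $X_{j-1}$ and $X_j$ once, so the part between these two vertices lies in the strip. It either is one of the straight edges or passes through the gadget. The $p$ paths through the gadget are disjoint and join the top of a rectangle to its bottom, so they keep their order. The remaining position in $[a,b]$ belongs to $c$. Thus $L_j$ is a possible result of the instruction on $L_{j-1}$. Deletions are symmetric, and so the lists $L_j$ form a run.

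Finally, every layer vertex is a non-terminal of degree two. Suppressing these vertices leaves only the $O(\gamma)$ gadget vertices. ∎

## 4 Testing the order of paths

**Notation.** A *window* is an interval of positions. A *routine* on a window is a sequence of instructions that act only inside it; the window grows and shrinks accordingly. Within a routine we number positions from the left end of the window. We write $\mathrm{pos}(c)$ for the position of $c$, and $*$ for the interval of all valid positions in the window.

### 4.1 Reading one threshold

**Lemma 5.** *Let $c$ be a token, let a window have length $\ell\ge1$, and let $0\le g\le\ell$. There is a routine $\mathrm{Read}(c,g)$ of cost $O(\ell^2)$ that has a non-aborting run if and only if $c$ is in the window. Every such run has exactly the following effect:*

- *the token $c$ is replaced by a new token $c'$;*
- *two new tokens $y,f$ appear directly after the first $g$ entries, in the order $yf$ if $\mathrm{pos}(c)\le g$ and in the order $fy$ otherwise.*

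*The length of the window never exceeds $2\ell+4$.*

*Proof.* The routine is as follows.

1. $\mathrm{Ins}(y,g+1)$.
2. For $j=0,1,\dots,\ell+1$: $\mathrm{Ins}(z_j,2j+1)$.
3. $\mathrm{Del}(c,*)$.
4. $\mathrm{Ins}(f,2g+2)$.
5. $\mathrm{Ins}(c',*)$.
6. For $j=\ell+1,\ell,\dots,0$: $\mathrm{Del}(z_j,2j+1)$ if $j\le g$, and $\mathrm{Del}(z_j,2j+2)$ if $j>g$.

Call the tokens $z_j$ *guards*. After Step 2, every other token is alone between two consecutive guards. In particular $y$ is at position $2g+2$, between $z_g$ and $z_{g+1}$.

Step 3 aborts if $c$ is outside the window. Otherwise it moves $y$ to position $2g+1$ exactly when $c$ preceded $y$. Step 4 then puts $f$ directly after $y$ in that case, and directly before $y$ in the other case.

Write $\mathbf 1(\cdot)$ for the indicator of a statement. After Step 5, the position of $z_j$ is

$$2j+1+\mathbf 1(j>g)-\mathbf 1(c\text{ preceded }z_j)+\mathbf 1(c'\text{ precedes }z_j).$$

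Step 6 works from right to left, so this position does not change before $z_j$ is deleted. Hence Step 6 succeeds exactly when $c'$ and $c$ are on the same side of every guard. This means that $c'$ occupies the place vacated by $c$.

Two instructions cost $O(\ell^2)$, and the other $O(\ell)$ instructions cost 1 each. ∎

The name $c'$ is known when the program is written, so later instructions can use it in place of $c$. From now on we identify the two tokens and regard the replacement as leaving the list unchanged.

### 4.2 Testing arbitrary conditions

A *threshold* is a condition of the form $\mathrm{pos}(c)\le g$ or $\mathrm{pos}(c)>g$, where $0\le g\le\ell$.

**Lemma 6.** *For thresholds $\theta_1,\dots,\theta_m$ with $1\le m\le8$, there is a routine of cost $O(\ell^2)$ that has a non-aborting run if and only if all the tokens they mention are in the window and some $\theta_i$ holds. Every such run leaves the list unchanged. The window has length $O(\ell)$ throughout.*

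*Proof.* Begin with $\mathrm{Ins}(u,1)$ and perform $m$ rounds. Before round $i$, the window consists of a prefix of $i$ auxiliary tokens, followed by its original content. Let $\theta_i$ compare $\mathrm{pos}(c)$ with $g$, and put $h=i+g$. Round $i$ has three steps.

1. $\mathrm{Read}(c,h)$. This creates two tokens at positions $h+1$ and $h+2$. Name them $a,b$, according to the form of $\theta_i$, so that $a$ precedes $b$ exactly when $\theta_i$ holds.
2. $\mathrm{Ins}(v,h+2)$; $\mathrm{Del}(a,*)$; $\mathrm{Ins}(w,*)$; $\mathrm{Del}(v,h+2)$; $\mathrm{Del}(b,*)$.
3. $\mathrm{Ins}(q_i,2)$; $\mathrm{Del}(w,*)$.

In Step 2, the token $v$ is placed between $a$ and $b$. Its deletion succeeds exactly when $w$ is inserted on the side of $v$ where $a$ was. Such an insertion is always possible. If $\theta_i$ holds, then $w$ may be put first in the window. If $\theta_i$ fails, then $w$ must follow $v$, and hence the entire prefix.

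In Step 3, if $w$ was first, then $q_i$ ends up first. Otherwise the first token stays first and $q_i$ ends up second. In both cases the prefix gains $q_i$ and is followed by the original content.

After all rounds, $u$ has left position 1 exactly when $w$ was first in some round. This can happen exactly when some $\theta_i$ holds. We finish with $\mathrm{Del}(u,[2,m+1])$, followed by $\mathrm{Del}(q_i,*)$ for each $i$. ∎

**Lemma 7 (Test Lemma).** *Let $c_1,\dots,c_r$ be tokens, with $1\le r\le4$. Let a window have length $\ell$, and let $R\subseteq[1,\ell]^r$. There is a routine of cost $O(\ell^6)$ that has a non-aborting run if and only if all $c_i$ are in the window and*

$$(\mathrm{pos}(c_1),\dots,\mathrm{pos}(c_r))\in R.$$

*Every such run leaves the list unchanged, and the window has length $O(\ell)$ throughout. The routine does not name any other token originally in the window.*

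*Proof.* For each $i$, apply Lemma 6 to the threshold $\mathrm{pos}(c_i)\le\ell$. This checks that $c_i$ is in the window. Then, for each $(g_1,\dots,g_r)\in[1,\ell]^r\setminus R$, apply Lemma 6 to

$$\bigvee_{i=1}^r\big(\mathrm{pos}(c_i)\le g_i-1\ \vee\ \mathrm{pos}(c_i)>g_i\big).$$

This disjunction excludes exactly that tuple. There are at most $\ell^4$ tuples to exclude. ∎

### 4.3 An example of reading

The table follows $\mathrm{Read}(c,1)$ on the two orders of a window containing $c$ and one other token $e$. The same instructions are executed in both columns, and none of them names $e$.

| After step | Initial order $c\,e$ | Initial order $e\,c$ |
|---|---|---|
| 2 | $z_0\,c\,z_1\,y\,z_2\,e\,z_3$ | $z_0\,e\,z_1\,y\,z_2\,c\,z_3$ |
| 3 | $z_0\,z_1\,y\,z_2\,e\,z_3$ | $z_0\,e\,z_1\,y\,z_2\,z_3$ |
| 4 | $z_0\,z_1\,y\,f\,z_2\,e\,z_3$ | $z_0\,e\,z_1\,f\,y\,z_2\,z_3$ |
| 5 | $z_0\,c'\,z_1\,y\,f\,z_2\,e\,z_3$ | $z_0\,e\,z_1\,f\,y\,z_2\,c'\,z_3$ |
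| 6 | $c'\,y\,f\,e$ | $e\,f\,y\,c'$ |

Step 6 requires the guards to be at positions $1,3,6,8$. This forces the choice shown in Step 5.

## 5 Disjoint Paths in the Plane: The subcubic case

**Notation and construction.** Let $N$ be sufficiently large, and let $d$ be the largest power of two with $d\le N^{1/10}$. Thus $\log d=\Theta(\log N)$. We use two kinds of storage.

### 5.1 Registers

A *register* consists of two known tokens $a,b$ in two known adjacent positions. Its value is 1 if $a$ comes first, and 0 otherwise. The instructions $\mathrm{Ins}(a,j)$ and $\mathrm{Ins}(b,[j,j+1])$ create a register with a nondeterministic value. The instructions $\mathrm{Del}(b,[j,j+1])$ and $\mathrm{Del}(a,j)$ remove it.

**Observation 8.** *At cost $O(1)$, a register can be moved past an adjacent register, or past an adjacent token whose name is unknown.*

*Proof.* Create a register on the other side. Use Lemma 7, on a window of length at most six, to test that the new and old registers have equal values. Then remove the old register. ∎

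### 5.2 Memory blocks

To create a *block*, insert tokens $f_0,\dots,f_d$ consecutively in this order. Then insert tokens $c_1,\dots,c_d$, each anywhere between $f_0$ and $f_d$. The block has length $2d+1$.

For each $i$ there is a unique $x_i\in[0,d-1]$ such that $c_i$ lies between $f_{x_i}$ and $f_{x_i+1}$. The *bits of the block* are the $d\log d$ binary digits of $x_1,\dots,x_d$. Every assignment of these bits occurs in some run. Creating a block costs $O(d^3)$, and so does removing it by deleting each token from anywhere in the block.

To *fetch* digit $j$ of $x_i$, create a register next to the block. For every $x\in[0,d-1]$, use Lemma 7 to test the following condition:

> If $c_i$ lies between $f_x$ and $f_{x+1}$, then the register equals digit $j$ of $x$.

Each condition involves the positions of four tokens in a window of length $O(d)$. Together the tests force the register to hold the required bit, and they preserve the block. A fetch costs $O(d^7)$.

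### 5.3 Checking a formula

**Lemma 9.** *Suppose consecutive blocks of total length $W$ store the variables of a formula with $M$ clauses, each having at most three literals. There is a routine of cost $O(M(W+d^7))$ that has a non-aborting run if and only if the stored assignment satisfies the formula. Every such run leaves the blocks unchanged.*

*Proof.* Treat the clauses one at a time. Fetch each variable of the clause, and use Observation 8 to move its register to the left of all these blocks. This costs $O(d^7+W)$. The registers now fill a window of length at most six. Test the clause by Lemma 7, and remove the registers. ∎

**Proposition 10.** *A sparse formula of size $N$ can be converted in polynomial time into an equivalent planar DPP instance of maximum degree three with $O(N^2/\log N)$ vertices.*

*Proof.* Create $\lceil N/(d\log d)\rceil$ blocks, and assign one of their bits to each variable. Their total length is $W=O(N/\log N)$. Apply Lemma 9 and then remove the blocks. This program is feasible exactly when the formula is satisfiable. Its cost is

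$$O\big(Nd^3+N(W+d^7)\big)=O(N^2/\log N).$$

Now apply Lemma 4. ∎

## 6 Disjoint Paths in the Plane: The grid case

In Section 5, a token that is not being worked on travels along a single long edge at no cost. In a grid that edge takes up area. We therefore rearrange the program so that many registers move together.

**Notation and construction.** Keep the blocks of Proposition 10, and put $d+2$ registers directly before each block. An *item* is a register or a single token of a block. There are $K=O(N/\log N)$ items. A *step* applies routines to disjoint intervals of items, and preserves the number of items in each interval.

### 6.1 A parallel schedule

We distribute the clauses among $9\log d+1$ *phases* so that each phase needs at most $d+2$ fetches from any block.

This can be done greedily. Call a phase *full* for a block if it already needs at least $d$ fetches from that block. The variables of a block have at most $3d\log d$ occurrences, so at most $3\log d$ phases are full for it. A clause involves at most three blocks. Hence some phase is full for none of them, and we put the clause there.

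Each phase proceeds as follows.

1. In one step, every block removes its registers, creates them again, and tests them against the bits required in this phase, as in Section 5.2. This costs $O(d^8)$ per block.
2. Sort the items so that the registers come first, with those of each clause adjacent, and the block tokens follow in their original order. By Fact 4 this takes $K$ steps. Two block tokens are never exchanged, so Observation 8 performs every exchange.
3. In one step, test all clauses of the phase.
4. Perform the exchanges of Step 2 in reverse.

We create all items at the start and remove them at the end. Listing the routines of each step one after another gives a program. It is feasible exactly when the formula is satisfiable.

### 6.2 Drawing the graph

**Lemma 11.** *A subdivision of the graph of this program, with its layer vertices suppressed, can be found in polynomial time in a grid of width $O(N/\log N)$ and height $O(N)$.*

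*Proof.* We first note how to join $m$ points on the top of a grid box to $m$ points on its bottom, in order, by disjoint paths within height $O(m)$. Move one path horizontally per grid row. First treat the paths that must move right, from right to left. Then treat those that must move left, from left to right. Since the targets are in the same order as the starting points, no path is obstructed.

Now consider a routine of cost $\gamma$ on $p$ items. Its window has length $O(p)$ throughout. After subdividing edges, its part of the graph consists of $O(\gamma)$ rows with $O(p)$ vertices each, and noncrossing edges between consecutive rows. Every vertex has at most two upper edges, at most two lower edges, and at most three edges in total.

Give each vertex two adjacent grid columns, and place it in the left one. If it has a second upper or lower edge, send that edge through the right column. Connect consecutive rows as in the first paragraph. This draws the routine in width $Cp$ and height $O(p\gamma)$, for an absolute constant $C$.

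Reserve $C$ columns for each of the $K$ item positions. Between steps, the one or two paths of an item use the first columns reserved for its position. The routines of a step can then be drawn side by side, while the paths of the other items go straight down.

In each phase, Step 1 has height $O(d^9)$ and the other $O(K)$ steps have constant height. Creating and removing the items, block by block and side by side, also fits in height $O(d^9)$. The total height is $O((K+d^9)\log d)=O(N)$. ∎

### 6.3 Filling the rest of the grid

**Proposition 12.** *A sparse formula of size $N$ can be converted in polynomial time into an equivalent DPP instance on a rectangular grid with $O(N^2/\log N)$ vertices.*

*Proof.* Scale the drawing of Lemma 11 by a factor of three. It becomes an induced subgraph $D$ of a finer grid. We call the points, edges and cells of the original grid *coarse*.

Choose a maximal matching in the subgraph induced by the grid vertices outside $D$. Make each matching edge an additional terminal pair. A solution in $D$ extends to the grid by using these edges.

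Conversely, take a solution in the grid. The paths of the original pairs can use only vertices of $D$ and unmatched vertices. The unmatched vertices form an independent set. So if such a path uses an unmatched vertex $u$, it contains $xuy$ for some $x,y\in V(D)$.

A vertex outside $D$ that lies on a coarse grid line has at most one neighbour in $D$. Hence $u$ is inside a coarse cell, and $x,y$ are neighbours in $D$ of the corner $z$ of that cell nearest to $u$. Replace every such subpath $xuy$ by $xzy$.

This creates no intersection between different paths. A different path that passes through $z$, or that also cuts a corner at $z$, needs two further neighbours of $z$ in $D$. But $z$ has at most three neighbours in $D$. A different path that ends at $z$ needs one further neighbour, but terminals have at most two. We therefore obtain disjoint walks in $D$, and these contain a solution. ∎

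## 7 Disjoint Paths in Minor-free Graphs: The algorithm

We follow the strategy of guessing a separator in a graph that depends on the unknown solution, as Marx and Pilipczuk [15] do with Voronoi diagrams. Our task is to find such a graph whose vertices have short descriptions.

**Notation and construction.** We treat digraphs, replacing each undirected edge by two opposite arcs. Degree, adjacency and connectivity refer to the underlying simple graph. Assume $n\ge2$.

A *label* of a vertex is a triple (colour, predecessor, successor). The allowed labels are:

- $(i,\bot,v)$ at $s_i$;
- $(i,u,\bot)$ at $t_i$;
- $(0,\bot,\bot)$ or $(i,u,v)$, with $1\le i\le k$, at a non-terminal.

Here $u$ is an in-neighbour and $v$ is an out-neighbour. The cost of a label is the length of the arc to its successor, or zero if there is none.

A partial labelling is *consistent* if the following holds for all labelled vertices $u,v$: the successor of $u$ is $v$ exactly when the predecessor of $v$ is $u$, and in that case their colours agree. This condition constrains only adjacent vertices.

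A solution gives a consistent labelling of all vertices whose cost is its length. Conversely, given a consistent labelling of all vertices, follow successors from $s_i$. No vertex repeats, since predecessors are unique and $s_i$ has none. The walk keeps colour $i$, so it ends at $t_i$. We obtain disjoint paths whose total length is at most the cost. It therefore suffices to find a consistent labelling of minimum cost.

### 7.1 Tiles

Put $\mu=\lceil\log n\rceil$ and give each vertex the weight $w(v)=\deg(v)+1$. By Fact 2, $w(V)=O(n)$.

A *tile* is either a single vertex or a connected vertex set of weight at most $2\mu$. A *labelled tile* is a tile with labels satisfying one of two conditions:

- **(a)** all its vertices have the same colour;
- **(b)** from each of its vertices of colour $i\ne0$, following predecessors inside the tile leads to $s_i$.

**Lemma 13.** *There are $n^{O(1)}$ labelled tiles, and they can be listed in polynomial time.*

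*Proof.* This is clear for single vertices. For any other tile $T$, run a breadth-first search inside $T$. At each vertex $v$, record $\deg(v)$ bits that say which neighbours lie in $T$. The starting vertex and these at most $2\mu$ bits determine $T$.

There are at most $\prod_{v\in T}(\deg(v)+1)^2\le4^{2\mu}$ choices of predecessors and successors. In case (a) there are at most $k+1$ choices for the colour. In case (b) the colours are already determined. ∎

**Lemma 14 (Tiling).** *The labelling of any solution can be partitioned into labelled tiles so that at most $3w(V)/\mu$ of them are designated as main tiles, and no two of the other tiles are adjacent.*

*Proof.* Call a solution path $P$ *long* if $w(P)>\mu$. From each long path, repeatedly cut off the longest initial piece of weight at most $\mu$, or a single vertex if that piece would be empty. Two consecutive pieces have total weight more than $\mu$. So there are at most $2w(P)/\mu+1\le3w(P)/\mu$ pieces. Make these main tiles, and also make each unused vertex of weight more than $\mu$ a main tile. All of them satisfy (a).

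The remaining vertices split into *atoms*, which are entire solution paths or single unused vertices. Each atom is connected and has weight at most $\mu$.

While the unassigned vertices induce a component of weight more than $\mu$, start with one of its atoms and add adjacent unassigned atoms until the weight exceeds $\mu$. The resulting set is connected, has weight at most $2\mu$, and satisfies (b). Make it a main tile.

When this process stops, each remaining component is a tile satisfying (b), and no two of these are adjacent. Every main tile outside the long paths has weight more than $\mu$. This gives the stated bound on the number of main tiles. ∎

### 7.2 The recursion

The procedure $\mathrm{Solve}(U,\lambda,m)$ receives an unlabelled vertex set $U$, a consistent partial labelling $\lambda$ that covers all neighbours of $U$ outside $U$, and an integer $m\ge0$. It returns a consistent extension to $U$, or fails.

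- If $m=0$, try every labelled tile with vertex set $U$.
- If $m\ge1$, try every collection of at most $c'_H\sqrt m$ disjoint labelled tiles in $U$ that extends $\lambda$ to a consistent labelling $\lambda'$. For each component $U'$ of the unlabelled part of $U$, call $\mathrm{Solve}(U',\lambda',\lfloor m/2\rfloor)$. If all these calls succeed, combine their answers.

In both cases, return the cheapest consistent extension found.

**Proposition 15.** *Let $m_0=\lceil3w(V)/\mu\rceil$. The call $\mathrm{Solve}(V,\emptyset,m_0)$ finds a consistent labelling of minimum cost if one exists. It takes time $2^{O(\sqrt{n\log n})}$ and polynomial space.*

*Proof.* Different components are nonadjacent, so every returned labelling is consistent.

Let $\lambda^*$ be the labelling of a shortest solution, tiled as in Lemma 14. Call an invocation *good* if:

- $\lambda$ agrees with $\lambda^*$;
- $U$ is a union of tiles, at most $m$ of which are main;
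- $m\ge1$ or $U$ is connected.

We show by induction on $m$ that a good invocation returns an extension whose cost on $U$ is at most that of $\lambda^*$.

If $m=0$, then $U$ is a connected union of pairwise nonadjacent tiles. So it is a single tile, and the procedure tries it.

If $m\ge1$, contract the tiles in $G[U]$. The resulting graph is $H$-minor-free, and its main tiles form a vertex cover. Fact 3 gives at most $c'_H\sqrt m$ tiles whose removal leaves components with at most $\lfloor m/2\rfloor$ main tiles each. The procedure tries these tiles with their labels from $\lambda^*$. All the resulting recursive invocations are good, which completes the induction.

The initial invocation is good, so the answer is optimal.

By Lemma 13, the running time satisfies $T(0)=n^{O(1)}$ and $T(m)\le n^{O(\sqrt m)}\,T(\lfloor m/2\rfloor)$. The exponents are bounded by a geometric series, and $m_0=O(n/\log n)$. Hence

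$$T(m_0)=n^{O(\sqrt{m_0})}=2^{O(\sqrt{n\log n})}.$$

The recursion has depth $O(\log n)$ and uses polynomial space at each level. ∎

## 8 Proof of the Main Theorem

### 8.1 The lower bounds

Propositions 10 and 12 turn a sparse formula of size $N$ into instances with $n=O(N^2/\log N)$ vertices. For these instances, $\sqrt{n\log n}=O(N)$. An algorithm with running time $2^{o(\sqrt{n\log n})}$ on either class would thus decide the formula in time $2^{o(N)}$. By Fact 1 this contradicts ETH, which proves Points 1 and 2 of Theorem 1.

**Remark 16.** Point 1 also holds for planar acyclic digraphs. Direct every edge downwards. The paths obtained from a run in Lemma 4 respect these directions, and every directed solution is an undirected one.

### 8.2 The upper bound and the classification

Point 3 of Theorem 1 follows from Proposition 15.

For Corollary 2, a minor-closed class that omits a planar graph has bounded treewidth [17]. On such a class DPP is polynomial, even for unbounded $k$ [19]. Every other proper minor-closed class contains all planar graphs and excludes some fixed graph $H$ as a minor. Points 1 and 3 then apply. ∎

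## 9 Edge disjoint paths

Edge-disjoint paths can cross at a vertex of degree four. This lets whole memory blocks pass through one another, and saves a second logarithmic factor.

We add an instruction $\mathrm{Swap}(a)$ of cost 1. It nondeterministically either exchanges the tokens at positions $a$ and $a+1$ or does nothing. Its gadget is a star with four leaves. Two leaves are joined to these positions in the upper layer, and two to the same positions in the lower layer. All other positions are joined by straight edges.

**Lemma 17.** *A program of cost $\gamma$ with Swap instructions can be converted in polynomial time into an equivalent planar EDPP instance with $O(\gamma)$ vertices and maximum degree four.*

*Proof.* A run gives edge-disjoint paths as in Lemma 4, since a star permits both outcomes of its instruction.

Conversely, two edge-disjoint solution paths cannot share a non-terminal of degree at most three or a terminal of degree at most two. So they can meet only at centres of stars. The proof of Lemma 4 again gives a list on each layer, and handles all insertions and deletions. In the strip of a Swap instruction, only the two indicated tokens can change places. ∎

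**Proposition 18.** *A sparse formula of size $N$ can be converted in polynomial time into an equivalent planar EDPP instance of maximum degree four with $O(N^2/\log^2N)$ vertices.*

*Proof.* Let $\rho=\lceil\log N\rceil$. Divide the variables into $\rho$ groups and the clauses into $\rho$ groups, each of size at most $\lceil N/\rho\rceil$. An occurrence of a variable in a clause has *type* $(a,b)$ if the variable is in group $a$ and the clause is in group $b$.

We store one bit for each occurrence, using separate blocks for different types. The total length is

$$W=O(N/\log d+\rho^2d)=O(N/\log N).$$

For a fixed $a$, or for a fixed $b$, there are $O(N/\rho)$ occurrences. Their blocks have total length

$$W'=O\big(N/(\rho\log d)+\rho d\big)=O(N/\log^2N).$$

The program has four stages.

1. Create the blocks, sorted by $a$. For each $a$, use Lemma 9 to check that occurrences of the same variable have equal bits. This takes $O(N/\rho)$ clauses per group.
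2. Let $\sigma$ be the permutation of positions that sorts the blocks by $b$ and preserves the order inside each block. Write $\sigma$ as a product of $I$ adjacent transpositions, where $I\le W^2$ is its number of inversions. Issue the corresponding $I$ Swap instructions.
3. For every token, use Lemma 7 to test that it lies in the window where $\sigma$ sends its block.
4. For each $b$, use Lemma 9 to check the clauses of group $b$ on their occurrence bits. Then remove all blocks.

Suppose a run passes Stage 3. Then each of the $I$ pairs of tokens inverted by $\sigma$ has changed order, because these pairs come from different blocks. An exchange of adjacent tokens changes the order of only one pair. So all $I$ Swap instructions performed their exchanges. The list was therefore permuted by exactly $\sigma$, and the contents of all blocks were preserved.

It follows that Stages 1 and 4 check the same bits, and a non-aborting run gives a satisfying assignment. Conversely, a satisfying assignment gives a non-aborting run in which every exchange is performed.

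The total cost is

$$O\big(N(W'+d^7)+W^2+Wd^6\big)=O(N^2/\log^2N).$$

Lemma 17 completes the proof. ∎

*Proof of Theorem 3.* For the instances of Proposition 18 we have $\sqrt n\log n=O(N)$. The lower bound follows from Fact 1.

For the upper bound, colour the edges with $0,\dots,k$. A solution exists exactly when there is a colouring in which, for each $i\ge1$, the vertices incident with an odd number of edges of colour $i$ are $s_i$ and $t_i$. This is a separate condition at each vertex. Take a balanced planar separator of size $O(\sqrt n)$ [10], guess the colours of its $O(\sqrt n)$ incident edges, and recurse on the components. The total time is $(k+1)^{O(\sqrt n)}=2^{O(\sqrt n\log n)}$. ∎

## 10 Conclusion and Open Ends

Under ETH, the square root phenomenon fails for planar routing. The optimal exponent is $\sqrt{n\log n}$ for vertex-disjoint paths, and $\sqrt n\log n$ for edge-disjoint paths at maximum degree four. In both reductions the extra factor comes from information held in the order of the paths.

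Several questions remain. Our instances have terminals on many faces: what is the optimal exponent as a joint function of $n$ and the number of faces needed to cover the terminals? Our algorithm may reach one solution through several tilings: can solutions be counted within the same time on minor-free graphs? Finally, what is the optimal exponent for planar EDPP when degrees are unbounded?
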